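\documentclass[aps,prl,onecolumn,notitlepage]{revtex4-2}
\usepackage{amssymb,amsmath}
\newcommand{\cM}{\mathcal M}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\begin{document}

\title{(De)Constructing magnetized dimensions without mirror fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct renormalizable, anomaly-free, four dimensional theories with asymptotically free gauge couplings, in which a two dimensional nearest-neighbor moose yields exactly the chiral families of a magnetized torus. We find the zero-modes in closed form, prove convergence of the Kaluza--Klein masses and Yukawa couplings, and derive a topological bound on mooses of any dimension which the construction saturates up to a logarithm.
\end{abstract}

\maketitle

{\em Introduction.}---
Quarks and leptons come in three families, and each family is chiral.
The standard model takes both facts as inputs.
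In six dimensions they can have a common cause.
A Weyl fermion on a torus with $m$ units of magnetic flux has $m$ massless modes of one handedness \cite{Bachas}, and their wavefunctions and Yukawa couplings are theta functions \cite{CIM}.

A six dimensional gauge theory is not renormalizable, however.
Tatsuta and Tomiya \cite{TT} proposed a four dimensional (4D) completion by (de)construction \cite{ACG}.
They argued from the Nielsen--Ninomiya theorem \cite{NN} that a two dimensional (2D) moose does not suffice.
They therefore put a domain-wall fermion on a three dimensional moose, and reproduced numerically the zero-mode profiles and the low Kaluza--Klein (KK) masses.
The link expectation values were assumed, and the Yukawa couplings were left open.
Moreover, their 4D mass matrix $\cM$ is square.
Then $\cM^\dag\cM$ and $\cM\cM^\dag$ have the same spectrum, so each light family has an equally light mirror partner.

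Related constructions meet similar difficulties.
Fluxes on fuzzy spheres give mirror pairs \cite{fuzzy}, and chirality has been obtained there by an orbifold projection \cite{fuzzyorb}.
The Wilson operator captures the index as a spectral flow \cite{Aoki}, but it is again a square matrix.
The exact lattice Landau level of Kapit and Mueller uses hopping of unbounded range \cite{KM}.
Stacey's nonlocal tangent fermion \cite{Stacey} has a single cone, yet its lowest Landau level contains both chiralities.
These have been separated by adjoining a region of opposite flux \cite{DV1}, or selected by a boundary condition \cite{DV2}.

In this Letter, we show that a periodic $N\times N$ moose with nearest-neighbor hopping is enough, and that it needs no mirrors.
We establish four results.
(I) There are exactly $m$ massless fermions, all left-handed, with closed-form wavefunctions at finite $N$.
(II) The massive spectrum converges to the continuum KK tower, with the right multiplicities and no additional states.
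(III) The wavefunctions and Yukawa couplings converge with error $O(N^{-2})$.
(IV) A moose of any dimension can remove the mirrors for generic Wilson lines only if its hopping speed diverges, and ours meets the resulting bound up to a factor $\sqrt{\log N}$.

\vspace{5pt}
{\em Zero-modes with fluxes and Wilson lines.}---
We first recall the continuum theory \cite{CIM} on the unit square torus.
For flux $b=2\pi m>0$ and Wilson lines $\theta=(\theta_5,\theta_6)$, we take
\begin{gather}
D_5=\partial_5+i\theta_5,\qquad D_6=\partial_6-iby_5+i\theta_6,\\
f(y_5+1,y_6)=e^{iby_6}f(y),\qquad f(y_5,y_6+1)=f(y).
\label{bc}
\end{gather}
With $D=D_5+iD_6$ and $\Delta=-D_5^2-D_6^2$, one has $D^\dag D=\Delta-b$ and $DD^\dag=\Delta+b$.
The levels of $\Delta$ are $b(2n-1)$ with $n\geq1$, each $m$-fold degenerate.
The nonzero squared fermion masses are thus $4\pi mn$.
An orthonormal basis of $\ker D$, labeled by $j\in\mathbb Z_m$, is
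\begin{gather}
f^j_\theta(y)=(2m)^{1/4}\sum_{k\in j+m\mathbb Z}e^{2\pi iky_6-\pi mx_k^2-i\theta_5x_k},
\qquad x_k=y_5-\frac{2\pi k+\theta_6}{b}.
\label{theta}
\end{gather}
These functions satisfy
\begin{gather}
f^j_{\theta+(2\pi,0)}=e^{i(2\pi j+\theta_6)/m}\,e^{-2\pi iy_5}f^j_\theta,\qquad
f^j_{\theta+(0,2\pi)}=e^{-2\pi iy_6}f^{j+1}_\theta .
\label{mono}
\end{gather}

We also need their values on the $m$ points $V=\{(0,l/m):l=0,\dots,m-1\}$.
Equation \eqref{theta} gives $f^j_\theta(0,l/m)=e^{2\pi ijl/m}f^j_\theta(0)$.
Up to a nonvanishing factor, $f^j_\theta(0)$ is the theta function $\sum_ne^{-\pi mn^2+2\pi in\nu}$ at $\nu=-ij-(\theta_5+i\theta_6)/2\pi$.
Its zeros are simple and lie at $\nu\in(1+im)/2+\mathbb Z+im\mathbb Z$.
Hence
\begin{gather}
\sum_{y\in V}|f(y)|^2\gtrsim d^2\int_{T^2}|f|^2\quad(f\in\ker D),
\qquad d\equiv{\rm dist}\bigl(\theta,\,(\pi,\pi m)+2\pi\mathbb Z^2\bigr).
\label{values}
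\end{gather}
Throughout, the constants implied by $\lesssim$, $\gtrsim$ and $O(\cdot)$ depend only on $m$, and on the level when a fixed KK level is considered.

\vspace{5pt}
{\em (De)Construction on a two dimensional moose.}---
Let $N$ be a multiple of $2m$, and put $a=1/N$ and $\epsilon=ba^2$.
The sites are the points $y\in a\mathbb Z^2$ of the torus, and $\hat M$ is one step in the direction $M=5,6$.
Lattice functions obey Eq.~\eqref{bc} and carry the plain $\ell^2$ norm.
The unitary covariant shifts $T_M=e^{aD_M}$ define link phases by $T_M\chi(y)=U_M(y)\chi(y+\hat M)$, and they satisfy $T_5T_6=e^{-i\epsilon}T_6T_5$.

We put one left-handed Weyl fermion $\eta_M(y)$ on each link, and two right-handed ones, $\chi(y)$ and $\xi(y)$, on each site.
{\em At the $m$ sites of $V$ the field $\xi$ is omitted.}
Using the same letters for fields and their profiles, we define
\begin{gather}
[K(\chi,\xi)]_M=(T_M-1)\chi+e_M(T_M+1)\xi,\qquad (e_5,e_6)=(1,-i).
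\end{gather}
Let $K_V$ be the restriction of $K$ to the space $\mathcal H_V$ of pairs with $\xi|_V=0$.
The mass matrix, which maps right-handed to left-handed profiles, is
\begin{gather}
\cM=\sqrt2\,N\,K_V\,{\rm diag}(1,\Lambda),\qquad \Lambda\geq1 .
\label{mass}
\end{gather}
It has $2N^2$ rows and $2N^2-m$ columns.

The mechanism is as follows.
Without flux, $K$ has two cones, as the Nielsen--Ninomiya theorem requires.
The physical cone at momentum $(0,0)$ lives in $\chi$, and the doubler at $(\pi,\pi)$ lives in $\xi$.
The factor $\Lambda$ steepens the doubler cone alone, which on a finite torus lifts its massive levels.
The $m$ vacancies remove its $m$ zero-modes.

The ingredients have precedents.
The equation $K(\chi,\xi)=0$ is a covariant form of the trapezoid rule of discrete complex analysis \cite{Duffin}, and eliminating $\xi$ from it gives the tangent operator of Ref.~\cite{Stacey}.
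Unequal numbers of left- and right-handed fields give chirality in one dimensional mooses \cite{CHW,KS}, and warped hopping was used to decouple a mirror in Ref.~\cite{warp}.

To realize Eq.~\eqref{mass} in a gauge theory, we assign a Pati--Salam group $SU(4)\times SU(2)_L\times SU(2)_R$ \cite{PS} to each site.
For each factor $A=4,L,R$ there are complex link scalars, transforming as $Q^{A}_M(y)\to g_A(y)Q^A_M(y)g_A(y+\hat M)^\dag$.
The fields $\chi,\xi$ are in $(\mathbf 4_y,\mathbf 2_{L,y})$, and $\eta_M(y)$ is in $(\mathbf 4_{y+\hat M},\mathbf 2_{L,y})$.
The hopping is then a renormalizable interaction,
\begin{gather}
\mathcal L=-\kappa\sum_{y,M}\bar\eta_M(y)\Bigl[Q^L_M(y)\,(\chi+\Lambda e_M\xi)(y+\hat M)-Q^{4}_M(y)^\dag(\chi-\Lambda e_M\xi)(y)\Bigr]+{\rm h.c.},
\label{lag}
\end{gather}
where each $Q$ acts on its own gauge index.
A second, primed set of fermions has $\bar{\mathbf 4}$, $\mathbf 2_R$, $Q^R$ and $(Q^4)^T$ in place of $\mathbf 4$, $\mathbf 2_L$, $Q^L$ and $(Q^4)^\dag$.

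For each of the three $n\times n$ fields $\hat Q_M=Q^4_M$, $U_M^*Q^L_M$ and $U_M^*Q^R_M$, we add a positive multiple of the potential
\begin{align}
\mathcal V={}&\sum_{\rm links}\Bigl\{{\rm tr}\,(\hat Q^\dag\hat Q-F^2)^2+F^{4-n}\bigl[{\rm tr}\,(\hat Q^\dag\hat Q)^{n/2}-n\,{\rm Re}\det\hat Q\bigr]\Bigr\}\notag\\
&+\sum_y\bigl\|\hat Q_5(y)\hat Q_6(y+\hat 5)-\hat Q_6(y)\hat Q_5(y+\hat 6)\bigr\|^2 .
\end{align}
For $n=2,4$ this is a gauge invariant quartic polynomial.
The square bracket is nonnegative, by the arithmetic--geometric mean inequality for the singular values.
Thus $\mathcal V\geq0$, with equality exactly when $\hat Q/F$ is a flat $SU(n)$ connection.
We take the global minimum $\hat Q=F$, which preserves the diagonal Pati--Salam group.
With $\kappa F=\sqrt2N$, both sets of fermions have the mass matrix \eqref{mass}.

Finally, each site carries a Higgs bidoublet $\Phi$.
It has the quartic hopping term $\|Q^L_M\Phi(y+\hat M)-Q^{R\dag}_M\Phi(y)\|^2$, so it feels flux $2m$, and it couples through
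\begin{gather}
\mathcal L_{\rm Yukawa}\propto\sum_y\Phi^\dag(\eta_5\eta_5'-\eta_6\eta_6')+{\rm h.c.}
\label{lyuk}
\end{gather}
For $m=3$ this is the flux pattern familiar from continuum models \cite{Abe}.

The $SU(4)$ anomaly cancels at each site between primed and unprimed fields.
Each $SU(2)$ has 16 Weyl doublets, or 12 on $V$, so there is no global anomaly.
With $n_F$ Weyl and $n_S$ complex scalar (anti)fundamentals, the one-loop coefficient is $\beta_0=11n/3-n_F/3-n_S/6$.
Off $V$ we have $(n_F,n_S)=(16,16)$ for $SU(4)$ and $(16,10)$ for each $SU(2)$, so
\begin{gather}
\beta_0^{SU(4)}=\frac{20}{3},\qquad \beta_0^{SU(2)}=\frac13 .
\end{gather}
On $V$ both are larger by $4/3$.
Every gauge coupling is therefore asymptotically free, for any $N$.

\vspace{5pt}
{\em Exact zero-mode wavefunctions.}---
Set $\theta=0$.
We introduce the integer $J=N^2/4m$, the angle $\gamma=\epsilon/2=\pi/4J$, and the notation $[x]=\sin\gamma x$, $[n]!=[1]\cdots[n]$.
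For a sequence $g(r)$ of period $4J$, define
\begin{gather}
\Theta^j[g](y)=\sum_{0\leq k<N,\ k\equiv j\ ({\rm mod}\ m)}e^{2\pi iky_6}\,g(Ny_5-Nk/m).
\end{gather}

{\bf (I)} {\em For every $N\in2m\mathbb N$ and every $\Lambda$, there is no massless right-handed mode, and there are exactly $m$ massless left-handed modes. Up to normalization they are}
\begin{gather}
\eta^j_5=\Theta^j\bigl[\sqrt2\,[J-r]\,c_r\bigr],\qquad
\eta^j_6=\Theta^j\bigl[ie^{-i\gamma r}c_r\bigr],\qquad
c_r=\frac1{[J+r]!\,[J-r]!},
\label{exact}
\end{gather}
{\em where $|r|\leq J$, and the sequences vanish on the rest of the period.}

To prove this, note that $\Theta^0,\dots,\Theta^{m-1}$ split the lattice functions into $m$ orthogonal chains.
On each chain, $T_5g(r)=g(r+1)$ and $T_6g(r)=e^{-2i\gamma r}g(r)$.
For $\eta_6=ie^{-i\gamma r}c_r$, the equations $K^\dag\eta=0$ read
\begin{gather}
\eta_5(r-1)=\sqrt2\,[J+r]\,c_r,\qquad \eta_5(r)=\sqrt2\,[J-r]\,c_r .
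\end{gather}
Equation \eqref{exact} solves them, because $[J+r+1]c_{r+1}=[J-r]c_r$ and $[0]=0$.
Since $\cM$ has $m$ more rows than columns, it remains to show that $K_V$ is injective.

The $M=6$ component of $K(\chi,\xi)=0$ gives $(\chi,\xi)=g(r)(\cos\gamma r,-\sin\gamma r)$.
The $M=5$ component then becomes
\begin{gather}
[J-r-1]\,g(r+1)=[J+r]\,g(r).
\end{gather}
Starting from $r=-J$, this forces $g(r)=0$ for $|r|<J$.
On the rest of the period it forces $g(2J+n)\propto(-1)^nc_n$, with $|n|\leq J$.
Each chain thus contains one null vector of $K$, with $\xi(2J+n)\propto(-1)^nc_n\cos\gamma n$.

At the vacancy $(0,l/m)$, this null vector takes the value $e^{2\pi ijl/m}\sum_k\xi(-Nk/m)$.
All the arguments $-Nk/m$ are even, so the nonzero terms have a common sign.
The arguments fill a residue class modulo $N$, and the support has length $2J+1>N$, so some term is nonzero.
The matrix of values on $V$ is therefore a Fourier matrix times an invertible diagonal matrix.
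No nonzero null vector of $K$ lies in $\mathcal H_V$, which proves (I).

In particular, a $6\times6$ moose already has exactly three chiral Pati--Salam families.
Products of sines like $c_r$ are known from zero-energy states of the Hofstadter problem \cite{WZ}.

\vspace{5pt}
{\em (De)Constructed KK spectrum.}---
We now allow any $\theta$.
Shifts of $\theta_M$ by $2\pi$ are gauge transformations, so we may take $\theta$ bounded.
Write $T_M=C_M+iS_M$ with Hermitian $C_M$ and $S_M$, and put $L_\mp=4\mp2(C_5+C_6)$.
Let $\lambda_1\leq\lambda_2\leq\cdots$ be the eigenvalues of the scalar Laplacian $N^2L_-$, with $\lambda_k=\infty$ for $k>N^2$.
Let $m_1^2\leq m_2^2\leq\cdots$ be all the eigenvalues of $\cM^\dag\cM$.

{\bf (II)} {\em For $N\geq N_0(m)$, $d\geq1/N$, $\Lambda\geq1$ and every $k$,}
\begin{gather}
\left|\frac1{m_k^2}-\frac1{\lambda_k+b}\right|\lesssim\rho\left(\frac1{N^2}+\frac1{\Lambda^2}\right),\qquad \rho\equiv\frac{\log N}{d^2}.
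\label{main}
\end{gather}
{\em In particular, for $\Lambda=N$, fixed $k$ and fixed $d>0$,}
\begin{gather}
m_k^2=4\pi m\lceil k/m\rceil+O(\rho/N^2).
\label{levels}
\end{gather}

This covers every Wilson line except $(\pi,\pi m)$, and in particular $\theta=0$.
The proof has five steps, in which $N$ is large.
We work with
\begin{gather}
X=K^\dag K=\begin{pmatrix}L_-&B\\B^\dag&L_+\end{pmatrix},\qquad
B=-2i(S_5-iS_6),\qquad L={\rm diag}(L_-,L_+).
\end{gather}
The sign $\Sigma=(-1)^{N(y_5+y_6)}$ anticommutes with $T_M$, so $L_+=\Sigma L_-\Sigma$.
With $t=\tan(\epsilon/2)$, the relation $T_5T_6=e^{-i\epsilon}T_6T_5$ gives
\begin{gather}
[S_5,S_6]=it\{C_5,C_6\},\qquad [S_5,C_6]=-it\{C_5,S_6\},\qquad [C_5,S_6]=-it\{S_5,C_6\}.
\label{comm}
\end{gather}

{\em Step 1: the scalar levels.}
For fixed $k$, uniformly in $\theta$,
\begin{gather}
\lambda_k=b\,(2\lceil k/m\rceil-1)+O(a^2).
\label{harper}
\end{gather}
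This is the known Landau limit of Harper's operator \cite{HS}, and we recall a short proof.
Sampled eigenfunctions of $\Delta$ solve the lattice equation, and stay orthogonal, up to relative errors $O(a^2)$.
So at least $m$ eigenvalues lie within $O(a^2)$ of each continuum level.

Conversely, take the first $k$ eigenvectors along a sequence $N\to\infty$ on which $\theta$ converges, multiply them by $N$, and interpolate.
On bounded regions of the covering plane the link phases are $1+O(a)$, so the interpolants are locally bounded in $H^1$.
By Rellich's theorem, a subsequence converges in $L^2$ to $k$ orthonormal functions obeying Eq.~\eqref{bc}.
The covariant difference quotients converge weakly to the covariant derivatives.
Lower semicontinuity and the min--max principle give $\liminf\lambda_k\geq b(2\lceil k/m\rceil-1)$.
There are thus no further eigenvalues, and Eq.~\eqref{harper} follows.

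Two consequences are
\begin{gather}
L\gtrsim\epsilon,\qquad |g(y)|^2\lesssim\log N\,\ip{g}{L_\mp g}.
\label{point}
\end{gather}
For the second, let $L_0$ be the periodic lattice Laplacian without gauge field.
The triangle inequality gives $\ip{|g|}{(L_0+a^2)|g|}\leq\ip{g}{(L_\mp+a^2)g}$.
The diagonal entries of $(L_0+a^2)^{-1}$ are $O(\log N)$ by Fourier transformation, and the Cauchy--Schwarz inequality gives the bound.

{\em Step 2: $X$ controls $L$.}
Put $Y=4(S_5^2+S_6^2)+4(C_5-C_6)^2$.
Direct multiplication, in which commutators have norm $O(\epsilon)$, gives
\begin{gather}
X(8-X)=Y+O(\epsilon),\qquad L(8-L)=Y+4(S_5^2+S_6^2)\leq2Y,\qquad (X-L)^2\leq2Y .
\end{gather}
Since $L^2\leq2X^2+2(X-L)^2$, we obtain $8L\leq2X^2+6Y\leq6(X^2+Y)$.
That is,
\begin{gather}
L\leq6X+O(\epsilon).
\label{garding}
\end{gather}

{\em Step 3: separation of the two cones.}
Define
\begin{gather}
P=1-\tfrac18(X-L),\qquad h=\tfrac12\,{\rm diag}(L_-+\epsilon,\,L_+-\epsilon),\qquad E=XP-h .
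\end{gather}
Then $\|P\|\leq3/2$, and we claim that
\begin{gather}
|\ip{w}{Eu}|\lesssim\|L^{1/2}w\|\,\|Lu\|\quad\text{for all }w,u,\qquad
|\ip{Pu}{Eu}|\lesssim\|Lu\|^2\quad\text{for }u=(\chi,0).
\label{error}
\end{gather}
Let $\nabla_M=T_M-1$ and $\ell_M=\nabla_M^\dag\nabla_M$, so that $L_-=\ell_5+\ell_6$.
Using Eq.~\eqref{comm} and $4S_M^2=\ell_M(4-\ell_M)$, the first column of $E$ is
\begin{gather}
E_{11}=t-\frac\epsilon2-\frac t2L_-+\frac{\ell_5^2+\ell_6^2+t\{\ell_5,\ell_6\}}8,\qquad E_{21}=\frac18L_-B^\dag .
\end{gather}
We have $\ip{\ell_5\chi}{\ell_6\chi}-\|\nabla_5\nabla_6\chi\|^2=\ip{\chi}{[\ell_5,\nabla_6^\dag]\nabla_6\chi}$.
The modulus of this difference is at most $\epsilon\|\nabla_5\chi\|\|\nabla_6\chi\|+\epsilon\|\chi\|\|\nabla_5\nabla_6\chi\|$.
Expanding $\|L_-\chi\|^2$ then yields
\begin{gather}
\|\ell_5\chi\|^2+\|\ell_6\chi\|^2+\|\nabla_5\nabla_6\chi\|^2\leq\|(L_-+\epsilon)\chi\|^2\lesssim\|L_-\chi\|^2 .
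\end{gather}
Each $\nabla_M$ is normal, and commuting two factors costs at most $\epsilon\|\chi\|$.
So the last bound holds for any product of two of the $\nabla_M,\nabla_M^\dag$.
It follows that
\begin{gather}
|\ip{\chi'}{E_{11}\chi}|\lesssim\|L_-\chi'\|\,\|L_-\chi\|,\qquad \|L_-^{1/2}B^\dag\chi\|\lesssim\|L_-\chi\| .
\label{second}
\end{gather}
These give the second claim in Eq.~\eqref{error}, and also the $E_{11}$ part of the first, since $L\leq8$.

For $E_{21}$, write $L_-B^\dag=B^\dag L_-+[L_-,B^\dag]$.
The first term is controlled by $\|B\xi\|\lesssim\|L_+^{1/2}\xi\|$.
For the second, Eqs.~\eqref{comm} and \eqref{point} give $\|[L_-,B^\dag]\chi\|\lesssim\epsilon\|L_-^{1/2}\chi\|\lesssim\epsilon^{1/2}\|L_-\chi\|$, while $\epsilon^{1/2}\|\xi\|\lesssim\|L_+^{1/2}\xi\|$.
The second column of $E$ follows from the first by $T_M\to-T_M$, $B^\dag\to B$ and $(t,\epsilon)\to(-t,-\epsilon)$, and it obeys the same estimates.
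This proves Eq.~\eqref{error}.

{\em Step 4: removal of the mirrors.}
We first show that $X$ has at most $m$ eigenvalues in $[0,\epsilon/2]$.
Otherwise their eigenspace contains a unit vector $u$ orthogonal to the $m$ lowest eigenvectors of $h$.
By Eq.~\eqref{harper}, the other eigenvalues of $h$ are at least $\epsilon(1-o(1))$.
So $u=hu'$ with $\|u'\|\leq(1+o(1))/\epsilon$ and $\|Lu'\|\lesssim1$.
Equation \eqref{garding} gives $\|L^{1/2}u\|\lesssim a$.
Hence
\begin{gather}
1=\ip{Xu}{Pu'}-\ip{u}{Eu'}\leq\tfrac34+o(1),
\end{gather}
which is a contradiction.

Next, for $f\in\ker D$ put $z=\Sigma\,(-\frac a2D_5f,\,f)$.
Since $D_Mf=e_M^*D_5f$,
\begin{gather}
\Sigma\,(Kz)_M=-e_M\Bigl[(T_M-1)f-\frac a2(T_M+1)D_Mf\Bigr].
\end{gather}
The bracket is the error of the trapezoid rule, so $\|Kz\|\lesssim a^3\|z\|$.
Let $\Pi$ be the spectral projection of $X$ onto $[0,\epsilon/2]$.
Then $\|(1-\Pi)z\|\lesssim a^2\|z\|$, so $\Pi$ maps the $m$-dimensional space of such $z$ onto its whole range.
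Any $u$ can thus be written as $u=z+w$ with $\Pi w=0$.
By Eq.~\eqref{garding}, $\ip{w}{Lw}\lesssim\|Kw\|^2$ and $\ip{z}{Lz}\lesssim a^2\|z\|^2$.

If $u\in\mathcal H_V$, the $\xi$ components of $z$ and $w$ cancel on $V$.
Equations \eqref{values} and \eqref{point} then give
\begin{gather}
d\,a\|z\|\lesssim\sqrt{\log N}\,\|Kw\|\lesssim\sqrt{\log N}\,\bigl(\|Ku\|+a^3\|z\|\bigr).
\end{gather}
Because $d\geq a$, the last term can be absorbed on the left.
Therefore $a\|z\|\lesssim\sqrt\rho\,\|Ku\|$ and $\|Kw\|\lesssim\|Ku\|$.
Since $\rho\gtrsim\log N$, we conclude that
\begin{gather}
\ip{u}{Lu}\lesssim\rho\,\|Ku\|^2\qquad(u\in\mathcal H_V).
\label{stable}
\end{gather}
In particular, $G=(K_V^\dag K_V)^{-1}$ exists and $\|G\|\lesssim\rho N^2$.

{\em Step 5: comparison of inverses.}
Take $g=(g_1,0)$ and $u=h^{-1}g$, which involves only the positive first block of $h$.
Then $\|Lu\|\leq2\|g\|$.
Let $\nu$ be the part of the $\xi$ component of $Pu$ that is supported on $V$, so that $u_0=Pu-\nu\in\mathcal H_V$.
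Equations \eqref{point} and \eqref{second} give $\|\nu\|^2\lesssim\log N\,\|g\|^2$.
For $w\in\mathcal H_V$, Eqs.~\eqref{error} and \eqref{stable} give
\begin{gather}
|\ip{Kw}{K(u_0-Gg)}|=|\ip{w}{Eu}-\ip{Kw}{K\nu}|\lesssim\sqrt\rho\,\|Kw\|\,\|g\| .
\end{gather}
Choosing $w=u_0-Gg$, we find
\begin{gather}
0\leq\|Ku_0\|^2-2\ip{g}{u}+\ip{g}{Gg}\lesssim\rho\,\|g\|^2 .
\end{gather}
On the other hand, Eq.~\eqref{error} gives
\begin{gather}
\|Ku_0\|^2=\ip{g}{u}+\ip{Pu}{Eu}-2\,{\rm Re}\ip{\nu}{Eu}+\|K\nu\|^2=\ip{g}{u}+O(\log N)\|g\|^2 .
\end{gather}
Thus the $\chi\chi$ block of $G$ equals $2(L_-+\epsilon)^{-1}+O(\rho)$ in operator norm.

Let $\Pi_\chi$ and $\Pi_\xi$ project on the two components.
The numbers $2N^2/m_k^2$ are the eigenvalues of $G^{1/2}\Pi_\chi G^{1/2}+\Lambda^{-2}G^{1/2}\Pi_\xi G^{1/2}$.
The first term has the spectrum of the $\chi\chi$ block of $G$, padded with zeros.
The second has norm $O(\rho N^2/\Lambda^2)$.
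Weyl's eigenvalue inequality now gives Eq.~\eqref{main}, and Eq.~\eqref{harper} gives Eq.~\eqref{levels}.
This proves (II).

\vspace{5pt}
{\em (De)Constructed Yukawa couplings.}---
We return to $\theta=0$, and write $f^k_{2m}$ for the functions \eqref{theta} with flux $2m$.
By Step 1, the lowest $2m$ Higgs modes span a space with an orthonormal basis $\phi^k=af^k_{2m}+O(a^2)$.

{\bf (III)} {\em After normalization and a choice of phases, the modes \eqref{exact} and the couplings induced by Eq.~\eqref{lyuk} satisfy}
\begin{gather}
\Bigl\|\eta^j_M-\frac{a\,e_M^*}{\sqrt2}\,e^{aD_M/2}f^j\Bigr\|=O(N^{-2}),
\label{wave}\\
y^{(D)}_{ijk}\equiv N\sum_y(\eta^i_5\eta^j_5-\eta^i_6\eta^j_6)(\phi^k)^*=\int_{T^2}d^2y\,f^if^j(f^k_{2m})^*+O(N^{-2}).
\label{yukawa}
\end{gather}

Thus the zero-modes approximate theta functions evaluated at the midpoints of the links.
For the proof, consider
\begin{gather}
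\tilde\eta^j_M=\frac{a\,e_M^*}{\sqrt2}\,e^{aD_M/2}\Bigl(1-\frac{a^2}8D_M^2\Bigr)f^j .
\label{trial}
\end{gather}
We have $\sum_Me_M^*D_Mf^j=0$ and $\sum_M(e_M^*)^2=0$.
By Taylor expansion, the $\chi$ and $\xi$ components of $K^\dag\tilde\eta^j$ therefore have norms $O(a^3)$ and $O(a^4)$.
The matrix $KK^\dag$ has the same spectrum as $X$.
By (I) and Step 4, its nonzero eigenvalues exceed $\epsilon/2$.
So $\tilde\eta^j$ is within $O(a^2)$ of $\ker K^\dag$.
It also lies in the $j$th chain, which gives Eq.~\eqref{wave}.

All the normalized profiles are pointwise $O(a)$.
Replacing them by their sampled forms thus changes $y^{(D)}_{ijk}$ by $O(a^2)$.
What remains is the Riemann sum of a smooth periodic function, which equals
\begin{gather}
\frac12\sum_M\int_{T^2}d^2y\,(f^k_{2m})^*\,e^{aD_M/2}(f^if^j)+O(a^2),
\end{gather}
where $D_M$ now carries flux $2m$.
The term of first order in $a$ vanishes, because $D_M$ is a linear combination of $D$ and $D^\dag$, and $D$ annihilates both $f^if^j$ and $f^k_{2m}$.
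This proves (III).

\vspace{5pt}
{\em A bound on general mooses.}---
One may ask whether a better moose could do without the large parameter $\Lambda$.
Consider any finite set of $n_L$ left-handed and $n_R$ right-handed fermions, each assigned a point of the torus.
Further labels, such as a seventh coordinate, are allowed.
Wilson lines multiply a hop of displacement $r$ by $e^{i\theta\cdot r}$.
A shift of $\theta_M$ by $2\pi$ therefore multiplies $\cM(\theta)$ by the diagonal matrices $e^{-2\pi iy_M}$ on the left and $e^{2\pi iy_M}$ on the right.
We define the hopping speed $v$ as the least constant with $\|\cM(\theta)-\cM(\theta')\|\leq v|\theta-\theta'|$.
The continuum operator has $v=1$.

We say that the moose {\em contains the zero-modes to accuracy $\mu$} if there are $m$ independent left-handed vectors $\eta^j(\theta)$, continuous in $\theta$ and obeying Eq.~\eqref{mono}, such that $\|\cM^\dag\eta\|\leq\mu\|\eta\|$ on their span for every $\theta$.
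Sampled theta functions, times any fixed profile in the further labels, obey Eq.~\eqref{mono}.
We assume $n_L-n_R\leq m$, since otherwise there are more than $m$ massless fermions.

{\bf (IV)} {\em Any such moose has a Wilson line $\theta_0$ for which the lightest right-handed mass obeys}
\begin{gather}
m_1(\theta)\leq\mu+v\,|\theta-\theta_0|\qquad\text{\em for all }\theta .
\label{nogo}
\end{gather}

The proof uses the Chern number over twisted boundary conditions \cite{NTW}; a related obstruction is known for flat Chern bands \cite{CMST}.
Form the $n_L\times(m+n_R)$ matrix $(\eta^0,\dots,\eta^{m-1},\cM)$.
If $n_L-n_R<m$, it has a kernel for every $\theta$.
If $n_L-n_R=m$, consider its determinant.
By Eq.~\eqref{mono}, this is multiplied by a constant under $\theta_6\to\theta_6+2\pi$, and by a constant times $e^{i\theta_6}$ under $\theta_5\to\theta_5+2\pi$.
If it had no zero, its phase would wind once around the boundary of the square $[0,2\pi]^2$, which is impossible.

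In either case there are $\theta_0$ and $u\neq0$ such that $\eta=\cM(\theta_0)u$ lies in the span of the $\eta^j$.
Then $\|\eta\|^2=\ip{\cM^\dag\eta}{u}\leq\mu\|\eta\|\|u\|$, so $m_1(\theta_0)\leq\mu$.
The definition of $v$ gives Eq.~\eqref{nogo}.

Consequently, if a sequence of mooses has $\mu\to0$, and $m_1^2\to4\pi m$ on a dense set of Wilson lines, then $v\to\infty$.
Otherwise, on a subsequence with bounded $v$ and convergent $\theta_0$, Eq.~\eqref{nogo} would give a lighter state on an open set of $\theta$.
Adding a third dimension to the moose does not change this conclusion.

More quantitatively, call $\theta$ bad if $m_1\leq\sqrt{\pi m}$, which is half of the first continuum KK mass.
By Eq.~\eqref{nogo}, the bad set always contains a disc of radius $(\sqrt{\pi m}-\mu)/v$.
Our moose has $v\leq2\Lambda$, and for $\Lambda\leq N$ the vectors \eqref{trial}, taken at general $\theta$, give $\mu=O(N^{-2})$.
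By Eq.~\eqref{main}, its bad set lies inside a disc of radius $O(\sqrt{\log N}/v)$.
The bound is thus saturated up to a factor $O(\sqrt{\log N})$.

\vspace{5pt}
{\em Conclusion and discussion.}---
In this Letter, we have (de)constructed the magnetized torus on a 2D moose.
The flux background is a global minimum of a renormalizable potential, and the light fermions are exactly $m$ chiral families.
Their wavefunctions, KK masses and Yukawa couplings converge to those of the continuum with proven rates.
The Nielsen--Ninomiya theorem is respected: the second cone is present, but all of its states become heavy.

Some limitations should be stated.
The masses and couplings are tree-level results, although chirality keeps the families massless as long as the diagonal group is unbroken.
Asymptotic freedom refers to the one-loop gauge couplings, and we make no such claim for the Yukawa and quartic couplings.
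Perturbativity requires $\kappa\Lambda\lesssim1$.
If the gauge bosons are to see the same radius as the fermions, the site gauge couplings must be of order $\kappa$, which restricts $\Lambda$ and $N$ in a realistic model.
The phases in the potential and the number of vacancies are inputs, and we have not treated the breaking of the Pati--Salam group or the stabilization of the non-Abelian Wilson lines.
Whether another moose can remove the factor $\sqrt{\log N}$ is left open.

\begin{thebibliography}{99}
\bibitem{Bachas} C.~Bachas, hep-th/9503030.

\bibitem{CIM} D.~Cremades, L.~E.~Ib\'a\~nez and F.~Marchesano, JHEP {\bf 0405}, 079 (2004) [hep-th/0404229].

\bibitem{TT} Y.~Tatsuta and A.~Tomiya, arXiv:1703.05263.

\bibitem{ACG} N.~Arkani-Hamed, A.~G.~Cohen and H.~Georgi, Phys.\ Rev.\ Lett.\ {\bf 86}, 4757 (2001); C.~T.~Hill, S.~Pokorski and J.~Wang, Phys.\ Rev.\ D {\bf 64}, 105005 (2001).

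\bibitem{NN} H.~B.~Nielsen and M.~Ninomiya, Phys.\ Lett.\ B {\bf 105}, 219 (1981).

\bibitem{fuzzy} H.~Steinacker and G.~Zoupanos, arXiv:0706.0398; A.~Chatzistavrakidis, H.~Steinacker and G.~Zoupanos, arXiv:0909.5559.

\bibitem{fuzzyorb} A.~Chatzistavrakidis, H.~Steinacker and G.~Zoupanos, JHEP {\bf 1005}, 100 (2010).

\bibitem{Aoki} S.~Aoki, H.~Fukaya, M.~Furuta, S.~Matsuo, T.~Onogi and S.~Yamaguchi, arXiv:2407.17708.

\bibitem{KM} E.~Kapit and E.~Mueller, Phys.\ Rev.\ Lett.\ {\bf 105}, 215303 (2010).

\bibitem{Stacey} R.~Stacey, Phys.\ Rev.\ D {\bf 26}, 468 (1982).

\bibitem{DV1} A.~Don\'is Vela, G.~Lemut, J.~Tworzyd{\l}o and C.~W.~J.~Beenakker, arXiv:2210.01463.

\bibitem{DV2} A.~Don\'is Vela and C.~W.~J.~Beenakker, arXiv:2505.13658.

\bibitem{Duffin} R.~J.~Duffin, Duke Math.\ J.\ {\bf 23}, 335 (1956).

\bibitem{CHW} H.-C.~Cheng, C.~T.~Hill and J.~Wang, hep-ph/0105323.

\bibitem{KS} D.~B.~Kaplan and S.~Sun, arXiv:1112.0302.

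\bibitem{warp} T.~Bhattacharya, C.~Cs\'aki, M.~R.~Martin, Y.~Shirman and J.~Terning, hep-lat/0503011.

\bibitem{PS} J.~C.~Pati and A.~Salam, Phys.\ Rev.\ D {\bf 10}, 275 (1974).

\bibitem{Abe} H.~Abe, T.~Kobayashi, H.~Ohki, A.~Oikawa and K.~Sumita, Nucl.\ Phys.\ B {\bf 870}, 30 (2013) [arXiv:1211.4317].

\bibitem{WZ} P.~B.~Wiegmann and A.~V.~Zabrodin, Phys.\ Rev.\ Lett.\ {\bf 72}, 1890 (1994); Y.~Hatsugai, M.~Kohmoto and Y.-S.~Wu, Phys.\ Rev.\ Lett.\ {\bf 73}, 1134 (1994).

\bibitem{HS} B.~Helffer and J.~Sj\"ostrand, M\'em.\ Soc.\ Math.\ France {\bf 34} (1988).

\bibitem{NTW} Q.~Niu, D.~J.~Thouless and Y.-S.~Wu, Phys.\ Rev.\ B {\bf 31}, 3372 (1985).

\bibitem{CMST} L.~Chen, T.~Mazaheri, A.~Seidel and X.~Tang, J.\ Phys.\ A {\bf 47}, 152001 (2014).
\end{thebibliography}

\end{document}
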